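\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\begin{document}
\title{On gaps between norms of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A construction of Richards gives runs of $\gg\log X$ consecutive integers below $X$ which contain no norm of an ideal from a given quadratic field, and hence none from any larger field. We show that the order $\log X$ can be exceeded by a positive power of $\log\log X$ for every field which properly contains a quadratic field, and for every solvable Galois field of composite degree. For the $m$-th cyclotomic field, with $\phi(m)>2$, any power less than $1/2-1/\phi(m)$ is admissible. We also obtain long runs of vanishing Fourier coefficients for certain modular forms of weight one. The results are unconditional and effective.
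\end{abstract}
\maketitle

\section{Introduction}
Let $K\ne\Q$ be a number field. We call a positive integer a \emph{norm} if it is the norm of an ideal of the ring of integers of $K$, and we write $G_K(X)$ for the length of the longest run of consecutive integers in $[1,X]$ which contains no norm. The primes which are norms have a density $\delta=\delta(K)$, with $0<\delta<1$, and the number of norms up to $X$ has order $X/(\log X)^{1-\delta}$ (see Odoni \cite{Odoni}). The average gap therefore has order $(\log X)^{1-\delta}$. A random model in the style of Cram\'er suggests that $G_K(X)$ is roughly $(\log X)^{2-\delta}$, but the known lower bounds are much smaller than this.

When $K=\Q(i)$ the norms are the sums of two squares, and Erd\H{o}s \cite{Erdos51} showed that $G_K(X)\gg \log X/(\log\log X)^{1/2}$. Such an argument, based on the Chinese remainder theorem, applies to any field and gives
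\begin{equation}\label{eq:Erdos}
G_K(X)\gg\frac{\log X}{(\log\log X)^{\delta}}.
\end{equation}
For quadratic fields Richards \cite{Richards} found a construction which removes the denominator.
\begin{thm*}[Richards]
If $K$ is a quadratic field then $G_K(X)\gg\log X$.
\end{thm*}
For $\Q(i)$ he obtained the constant $1/4$, which Dietmann, Elsholtz, Kalmynin, Konyagin and Maynard \cite{DEKKM} increased to $390/449$. A norm from $K$ is a norm from each subfield of $K$, so Richards' bound also holds for every field with a quadratic subfield. We know of no published bound of larger order than $\log X$ for any fixed field.

For gaps between primes the order $\log X$ was first exceeded by Westzynthius \cite{West}. Among the later improvements are those of Erd\H{o}s \cite{Erdos35}, Rankin \cite{Rankin}, and Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT}. Ford, Konyagin, Maynard, Pomerance and Tao \cite{FKMPT} gained a power of $\log\log X$ for a general class of sieved sets. Their theorem requires a sieve of dimension one, in which on average one residue class is removed for each prime. The sieve which defines the norms has dimension only $1-\delta$, and this deficit is the source of the denominator in \eqref{eq:Erdos}.

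It is natural to ask whether $G_K(X)/\log X$ is nevertheless unbounded. We show that it grows at least like a power of $\log\log X$ for a wide class of fields. For example, if $K$ is Galois of degree $d>2$ and has a quadratic subfield, then
\[G_K(X)\ge (\log X)(\log\log X)^{1/2-1/d-o(1)}.\]

\section{Notation}
The letter $p$ always denotes a rational prime, and $v_p(n)$ is the exponent of $p$ in $n$. We write $p^v\,\|\,n$ when $v_p(n)=v$. We put $\log_2x=\log\log x$ and $\log_3x=\log\log\log x$. The quantities $x$ and $X$ are assumed throughout to be sufficiently large. Implied constants may depend on the field, modular form, character, progression or set of primes under discussion, all of which are fixed.

We use the Chebotarev density theorem in the following form. If $L/\Q$ is a finite Galois extension with group $G$, and $C\subseteq G$ is closed under conjugation, then
\begin{equation}\label{eq:Mertens}
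\sum_{\substack{p\le x\\ \Frob_p\in C}}\frac1p=\frac{\#C}{\#G}\log_2x+O(1),
\end{equation}
the ramified primes being omitted. This follows from \cite{LO} by partial summation, and the implied constant is effective.

\section{Main Result}
Richards' construction prescribes a residue class for every inert prime up to a constant multiple of the length of the interval, and for this reason it cannot go beyond the order $\log X$. We stop it at a smaller bound. Although only some of the primes have been used, the integers which remain are then almost as sparse as the primes themselves. In a field of higher degree there are usually many further primes which are not norms, and which the construction has not touched. We use these to thin out the remaining integers by another power of a logarithm.

\begin{thrm}\label{thrm:Main}
Let $K$ be a number field which contains a cyclic extension of $\Q$ of prime degree $\ell$, and suppose that $\delta=\delta(K)<1/\ell$. Then
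\[G_K(X)\gg \frac{(\log X)(\log_2X)^{1/\ell-\delta}}{(\log_3X)^{1/\ell}}.\]
Moreover, every block of $X$ consecutive positive integers contains a run of this length which is free of norms. The implied constant is effectively computable.
\end{thrm}
The inequality $\delta\le1/\ell$ is automatic, so the hypothesis only excludes the case of equality. It holds for the following two families.
\begin{thrm}\label{thrm:Galois}
Let $K/\Q$ be Galois of degree $d$, and suppose that $\Gal(K/\Q)$ has a quotient of prime order $\ell<d$. Then
\[G_K(X)\gg \frac{(\log X)(\log_2X)^{1/\ell-1/d}}{(\log_3X)^{1/\ell}}.\]
In particular this applies to every solvable Galois field of composite degree. It applies with $\ell=2$ to every cyclotomic field of degree greater than $2$.
\end{thrm}
\begin{thrm}\label{thrm:Quadratic}
Let $K$ be any number field which properly contains a quadratic field. Then there is a constant $c=c(K)>0$ such that
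\[G_K(X)\gg(\log X)(\log_2X)^{c}.\]
\end{thrm}
For instance, the field $\Q(2^{1/4})$ has $\delta=3/8$, and any $c<1/8$ is admissible.

Serre \cite{Serre81} raised the question of how many consecutive Fourier coefficients of a modular form can vanish. Our argument gives a lower bound in weight one.
\begin{thrm}\label{thrm:WeightOne}
Let $\sum_{n\ge1} a(n)e^{2\pi inz}$ be a normalised cuspidal newform of weight one. Suppose that the projective image of its Galois representation is dihedral of order $2h$ with $h$ even (the Klein four-group when $h=2$). Fix integers $u\ge1$ and $w\ge0$. Then every block of $X$ consecutive positive integers contains
\[\gg\frac{(\log X)(\log_2X)^{1/(2h)}}{(\log_3X)^{1/2}}\]
consecutive integers $n$ for which $a(un+w)=0$.
\end{thrm}
The form $\eta(12z)^2$ satisfies the hypothesis with $h=2$ (see \cite{Serre85}). Taking $u=12$ and $w=1$, we find that the first $X$ coefficients of $\prod_{n\ge1}(1-t^n)^2$ include a run of at least $(\log X)(\log_2X)^{1/4-o(1)}$ zeros.

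We do not answer the question of the introduction for all fields. We obtain no improvement on the order $\log X$ when $K$ is itself cyclic of prime degree, and in particular none for sums of two squares. If $K$ has no abelian subfield other than $\Q$, we obtain no improvement on \eqref{eq:Erdos}.

All four theorems come from a single covering statement. Let $\chi$ be a Dirichlet character modulo $q$ of order $\ell\ge2$. Let $\cP$ be a set of primes, all satisfying $\chi(p)=1$, such that
\begin{equation}\label{eq:Density}
\sum_{\substack{p\le x\\p\in\cP}}\frac1p\ge\alpha\log_2x-O(1)
\end{equation}
for some fixed $\alpha>0$. By \eqref{eq:Mertens} we necessarily have $\alpha\le1/\ell\le1/2$. We call a prime power $p^v$ \emph{forbidden} if $p\nmid q$ and one of the following holds:
\begin{enumerate}
\item[(i)] $\chi(p)^v\ne1$;
\item[(ii)] $p\in\cP$ and $v=1$.
\end{enumerate}

\begin{prpstn}\label{Prpstn:Cover}
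Let $\chi$, $\cP$ and $\alpha$ be as above, and put
\begin{equation}\label{eq:y}
y=\left\lfloor\frac{x(\log x)^{\alpha}}{(\log_2x)^{1/\ell}}\right\rfloor.
\end{equation}
There are positive integers $M$ and $N$, with $(M,q)=1$ and $\log M\ll x$, which have the following property. For each integer $1\le j\le y$ there is a forbidden prime power $p^v$ such that
\[p^v\,\|\,N+j\qquad\text{and}\qquad p^{v+1}\mid M.\]
\end{prpstn}

We first deduce the theorems from Proposition \ref{Prpstn:Cover}. In each case we take $x=c_0\log X$, with $c_0>0$ a constant small enough that $M+y\le X$. Then
\begin{equation}\label{eq:ySize}
y\gg\frac{(\log X)(\log_2X)^{\alpha}}{(\log_3X)^{1/\ell}}.
\end{equation}
Any block of $X$ consecutive integers contains a run $n+1,\dots,n+y$ with $n$ in a prescribed class modulo $M$.

\begin{proof}[Proof of Theorem \ref{thrm:Main}]
Let $k\subseteq K$ be cyclic of degree $\ell$ over $\Q$. By the Kronecker--Weber theorem there is a Dirichlet character $\chi$ of order $\ell$, to some modulus $q$, such that a prime $p\nmid q$ splits completely in $k$ if $\chi(p)=1$ and is inert in $k$ otherwise. In the inert case every prime ideal of $K$ above $p$ has residue degree divisible by $\ell$. In particular, every prime $p\nmid q$ which is a norm from $K$ has $\chi(p)=1$.

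Let $\cP$ be the set of primes with $\chi(p)=1$ which are not norms from $K$. Applying \eqref{eq:Mertens} to the Galois closure of $K$, we see that \eqref{eq:Density} holds with $\alpha=1/\ell-\delta>0$.

If $m$ is the norm of an ideal $\mathfrak a$, then
\[v_p(m)=\sum_{\mathfrak p\mid p}f(\mathfrak p)\,v_{\mathfrak p}(\mathfrak a),\]
where $f(\mathfrak p)$ is the residue degree. If $p\nmid q$ and $\chi(p)\ne1$ then this sum is divisible by $\ell$, and so $\chi(p)^{v_p(m)}=1$. If $p\in\cP$ then every $f(\mathfrak p)$ is at least $2$, and so $v_p(m)\ne1$. Thus no forbidden prime power exactly divides a norm.

Now let $n\equiv N\pmod M$ and $1\le j\le y$. The forbidden prime power $p^v$ given by Proposition \ref{Prpstn:Cover} exactly divides $n+j$, since $p^{v+1}\mid M$. Hence none of $n+1,\dots,n+y$ is a norm, and the theorem follows from \eqref{eq:ySize}. The proof of the proposition uses only \eqref{eq:Mertens}, Chebyshev's bound and the prime number theorem for the fixed modulus $q$, so all constants are effective.
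\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Galois}]
The quotient of order $\ell$ corresponds to a cyclic subfield of degree $\ell$. An unramified prime is a norm from a Galois field precisely when it splits completely. Therefore $\delta=1/d<1/\ell$, and Theorem \ref{thrm:Main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Quadratic}]
Two number fields are called Kronecker equivalent if, with finitely many exceptions, the same rational primes have a prime factor of degree one in each of them. Saxl \cite{Saxl} proved, using the classification of finite simple groups, that a quadratic field is Kronecker equivalent to no other field.

Let $k\subsetneq K$ be quadratic. If $\delta(K)=1/2$, then the primes which are norms from $k$ but not from $K$ have density zero. Apart from ramified primes they are described by a condition on the Frobenius class in the Galois closure of $K$, so by \eqref{eq:Mertens} there are only finitely many of them. This would make $K$ and $k$ Kronecker equivalent. Hence $\delta(K)<1/2$, and Theorem \ref{thrm:Main} gives the result for any $c<1/2-\delta(K)$.
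\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:WeightOne}]
By Deligne and Serre \cite{DS} there is a two-dimensional complex Galois representation $\rho$, with finite image, such that
\begin{equation}\label{eq:Euler}
\sum_{v\ge0}a(p^v)t^v=\det\bigl(1-t\rho(\Frob_p)\bigr)^{-1}
\end{equation}
for all $p$ not dividing the level. If the projective image of $\rho(\Frob_p)$ has order $2$, then its trace is zero. In this case \eqref{eq:Euler} is a series in $t^2$, and so $a(p^v)=0$ for all odd $v$.

Choose a cyclic subgroup of order $h$ in the projective image, and let $\chi$ be the quadratic Dirichlet character which corresponds to it. We view $\chi$ as a character to a modulus $q$ divisible by $u$ and by the level. Every element outside the subgroup has order $2$. Since $h$ is even, exactly one element inside it has order $2$, and we let $\cP$ be the set of primes $p\nmid q$ whose Frobenius maps to this element. Then \eqref{eq:Density} holds with $\alpha=1/(2h)$, and $a(p^v)=0$ for every forbidden prime power $p^v$.

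Since $(u,M)=1$, we may take $n$ with $un+w\equiv uN\pmod M$. Then
\[u(n+j)+w\equiv u(N+j)\pmod M.\]
For $1\le j\le y$ the left hand side is therefore exactly divisible by a forbidden prime power, and $a(u(n+j)+w)=0$ by multiplicativity. The result follows from \eqref{eq:ySize}.
\end{proof}

\section{Sieving Estimates}
We keep the notation of Proposition \ref{Prpstn:Cover}. We will specify $N$ by congruences to prime power moduli. We say that the congruence $N\equiv r\pmod{p^e}$ \emph{removes} an integer $j$ if $p^v\,\|\,r+j$ for some forbidden prime power $p^v$ with $v<e$. This depends only on the class of $r$ modulo $p^e$.

The congruences are chosen in three stages, which use disjoint sets of primes. This division follows the plan of Erd\H{o}s \cite{Erdos35} and Rankin \cite{Rankin} for gaps between primes, with the character $\chi$ taking the place of their estimates for smooth numbers. The three stages are given by the following lemmas.

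\begin{lmm}\label{lmm:First}
For each prime $p\le x$ with $\chi(p)\notin\{0,1\}$ we can choose a congruence, to a modulus $p^{e_p}\le x^3$, so that together these congruences remove all but
\[O\left(\frac{y(\log_2x)^{1/\ell}}{\log x}\right)\]
of the integers $1\le j\le y$.
\end{lmm}

\begin{lmm}\label{lmm:Second}
Let $\cS$ be a finite set of integers. For each prime $p\le x$ in $\cP$ we can choose a congruence modulo $p^2$, so that together these congruences remove all but $O(\#\cS/(\log x)^{\alpha})$ elements of $\cS$. The implied constant is independent of $\cS$.
\end{lmm}

\begin{lmm}\label{lmm:Third}
Let $A>0$ be fixed, and let $\cS$ be a set of at most $Ax/\log x$ integers. Then all elements of $\cS$ can be removed by congruences modulo the squares of distinct primes in the interval $(x,(2A+2)x]$.
\end{lmm}

\subsection{First Sieving Estimate}
We prove Lemma \ref{lmm:First} using the congruences of Richards \cite{Richards}, restricted to the primes up to $x$. When $\ell=2$, the fact that so few integers remain reflects the classical extremal example for the half-dimensional sieve (see Iwaniec \cite{Iwaniec}).

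Fix an integer $1\le b<q$ with $\chi(b)\notin\{0,1\}$, and put $Y=q(y+1)$. Since $0<\alpha\le1/2$, we see from \eqref{eq:y} that
\begin{equation}\label{eq:YSize}
x<Y\le x\log x<x^2.
\end{equation}
For each prime $p\le x$ with $\chi(p)\notin\{0,1\}$, let $e_p$ be the least integer with $p^{e_p}>Y$. Then $p^{e_p}\le pY\le x^3$. We choose the congruence $N\equiv r_p\pmod{p^{e_p}}$, where
\[qr_p\equiv b\pmod{p^{e_p}}.\]
For $1\le j\le y$ we have $q(r_p+j)\equiv b+qj\pmod{p^{e_p}}$ and $0<b+qj\le Y<p^{e_p}$. As $p\nmid q$, it follows that
\begin{equation}\label{eq:Valuation}
v_p(r_p+j)=v_p(b+qj)<e_p.
\end{equation}

Let $\mathcal B$ be the set of positive integers $m$, coprime to $q$, such that $\chi(p)^{v_p(m)}=1$ for every $p\mid m$. Suppose that $j$ is removed by none of our congruences. We write
\[b+qj=mm',\]
where all prime factors of $m$ are at most $x$ and all prime factors of $m'$ exceed $x$. Both factors are coprime to $q$. If $p\mid m$ and $\chi(p)^{v_p(m)}\ne1$, then by \eqref{eq:Valuation} the congruence at $p$ would remove $j$. Thus $m\in\mathcal B$, and in particular $\chi(m)=1$. This gives
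\[\chi(m')=\chi(b+qj)=\chi(b)\ne1,\]
so $m'>1$. By \eqref{eq:YSize} we have $m'<x^2$, and therefore $m'$ is a prime. Since $m'>x$ we also have $m\le Y/x\le\log x$.

The pair $(m,m')$ determines $j$. By Chebyshev's bound, the number of $j$ which are not removed is therefore at most
\begin{equation}\label{eq:Survivors}
\sum_{\substack{m\le Y/x\\m\in\mathcal B}}\pi(Y/m)\ll\frac{y}{\log x}\sum_{\substack{m\le \log x\\m\in\mathcal B}}\frac1m.
\end{equation}
A prime with $\chi(p)\ne1$ cannot divide an element of $\mathcal B$ to exactly the first power. The primes with $\chi(p)=1$ have density $1/\ell$, so \eqref{eq:Mertens} gives
\begin{align}
\sum_{\substack{m\le \log x\\m\in\mathcal B}}\frac1m
&\le\prod_{\substack{p\le\log x\\\chi(p)=1}}\left(1-\frac1p\right)^{-1}\prod_p\left(1+\frac1{p^2}+\frac1{p^3}+\cdots\right)\nonumber\\
&\ll(\log_2x)^{1/\ell}.\label{eq:BSum}
\end{align}
Inserting \eqref{eq:BSum} in \eqref{eq:Survivors} proves Lemma \ref{lmm:First}.

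\subsection{Second Sieving Estimate}
For Lemma \ref{lmm:Second} we choose the congruences greedily. Let $p\in\cP$, so that $p$ itself is a forbidden prime power. For a given integer $j$, exactly $p-1$ of the $p^2$ classes $r$ modulo $p^2$ satisfy $p\,\|\,r+j$. Averaging over $r$, we see that for any finite set of integers some congruence modulo $p^2$ removes a proportion at least $(p-1)/p^2$ of the set.

We take the primes $p\le x$ of $\cP$ in increasing order, and apply this at each step to the elements of $\cS$ which have not yet been removed. By \eqref{eq:Density}, the number left at the end is at most
\[\#\cS\prod_{\substack{p\le x\\p\in\cP}}\left(1-\frac1p+\frac1{p^2}\right)
\le\#\cS\exp\Biggl(-\sum_{\substack{p\le x\\p\in\cP}}\frac1p+\sum_p\frac1{p^2}\Biggr)\ll\frac{\#\cS}{(\log x)^{\alpha}}.\]
This proves Lemma \ref{lmm:Second}.

\subsection{Third Sieving Estimate}
By the prime number theorem for arithmetic progressions modulo $q$, the number of primes in $(x,(2A+2)x]$ with $\chi(p)\notin\{0,1\}$ is
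\[\left(1-\frac1\ell+o(1)\right)\frac{(2A+1)x}{\log x}.\]
Since $\ell\ge2$, this exceeds $Ax/\log x$ for large $x$. We can therefore assign to each $j\in\cS$ a different such prime $p_j$. Each $p_j$ is a forbidden prime power by (i), so the congruence
\[N\equiv p_j-j\pmod{p_j^2}\]
removes $j$. This proves Lemma \ref{lmm:Third}.

\section{Proof of Proposition \ref{Prpstn:Cover}}
We first impose the congruences of Lemma \ref{lmm:First}, and then apply Lemma \ref{lmm:Second} to the set of integers $1\le j\le y$ which they fail to remove. By \eqref{eq:y}, the number of integers which remain after both stages is
\[\ll\frac{y(\log_2x)^{1/\ell}}{(\log x)^{1+\alpha}}\le\frac{x}{\log x}.\]
It is thus at most $Ax/\log x$ for some constant $A$ independent of $x$, and Lemma \ref{lmm:Third} removes all of these integers.

The first stage uses primes $p\le x$ with $\chi(p)\notin\{0,1\}$, the second uses primes $p\le x$ with $\chi(p)=1$, and the third uses primes $p>x$. The moduli are therefore pairwise coprime, and all are coprime to $q$. Let $M$ be their product. By the Chinese remainder theorem there is a positive integer $N$ which satisfies all the congruences, and by Chebyshev's bound
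\[\log M\le3\pi(x)\log x+2\sum_{p\le(2A+2)x}\log p\ll x.\]
Finally, each $1\le j\le y$ is removed by some congruence $N\equiv r\pmod{p^e}$ with $p^e\mid M$. This means that $p^v\,\|\,r+j$ for a forbidden prime power $p^v$ with $v<e$. Hence $p^v\,\|\,N+j$ and $p^{v+1}\mid M$, which completes the proof of Proposition \ref{Prpstn:Cover}.

\end{document}
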